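\documentclass[aps,pre,onecolumn,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}

\title{Classification of Nondegenerate Soliton Collisions and Exact Shape Preservation in the $M$-Component Manakov System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nondegenerate Manakov solitons have been reported to keep their multi-hump shapes in some collisions and to lose them in others. We determine exactly when each outcome occurs, for two solitons with any numbers of modes and arbitrary polarizations in the $M$-component system. One matrix $\Gamma$, formed from the incoming data, decides the outcome. The first soliton emerges as a stationary soliton if and only if the rows of $\Gamma$ are orthogonal, and the second if and only if the columns are. Otherwise they emerge as breathers. We deduce that a soliton occupying all $M$ modes survives if and only if every polarization of its partner is one of its own. For two such solitons we prove that shape preservation is impossible above an explicit relative velocity, so that the familiar fast double-hump examples preserve shape only approximately. Exactly shape preserving collisions nevertheless exist. We construct them for every number $M\ge2$ of modes and every number $N\ge2$ of solitons, starting from the extremal points of Chebyshev polynomials. In these collisions every soliton recovers its profile, whatever the initial positions and phases of its modes.
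\end{abstract}
\maketitle

\section{Introduction}
Optical pulses which share a Kerr medium among several modes can lock together into vector solitons. Their use as information carriers depends on what a collision does to them. The basic integrable model is the $M$-component Manakov system \cite{man},
\begin{equation}
\ii q_{jz}+q_{jtt}+2\sum_{p=1}^{M}|q_p|^2q_j=0,\qquad j=1,\dots,M,
\label{e1}
\end{equation}
with propagation distance $z$ and retarded time $t$. Its degenerate solitons carry one wave number each. They exchange energy between the modes when they collide \cite{man,rlh}, and their multiple collisions factorize into pair collisions \cite{tsu,cz}.

Nondegenerate solitons carry a different wave number in each mode and have several humps \cite{prl,rsl,multi}. The stationary solutions are now classified for every $M$ \cite{glw}, stability has been established for $M=2$ \cite{lps}, and determinant solutions of arbitrary order are available \cite{sv}. The reports on their collisions differ. Ramakrishnan, Stalin and Lakshmanan \cite{rsl} analyzed two solitons polarized along the same pair of axes, with $M=2$. They described the collision as shape preserving in general, and as shape altering or shape changing for particular parameters. Qin, Zhao and Ling \cite{qzl} found it to be usually inelastic. Subsequent work gives conditions on the phase terms for shape preservation and illustrates them with examples \cite{rev,gen}. The same objects appeared earlier as partially coherent solitons and multisoliton complexes, which were found to change shape in a collision while remaining stationary \cite{aks,aka,sa}.

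To our knowledge, two questions have remained open. For which relative polarizations does a nondegenerate soliton leave a collision as a stationary soliton at all? And can colliding multi-hump solitons all recover their shapes exactly? The second question is not settled by the examples of Ref.~\cite{rsl}, where small nonzero changes were found and attributed to imperfect tuning.

In this paper we answer both. (i) We give necessary and sufficient conditions for a two-soliton collision to be shape preserving, shape changing or breather generating, for arbitrary $M$, numbers of modes and polarizations. (ii) We prove that a soliton which occupies all the modes survives only when the polarizations are aligned. The configuration of Ref.~\cite{rsl} is therefore the only one in which two double-hump solitons of the two-component system do not become breathers. (iii) We prove that fast collisions of two such solitons are never shape preserving. (iv) We prove that exactly shape preserving collisions of $N$ solitons with $M$ modes each exist for all $M,N\ge2$.

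The paper is arranged as follows. Section II recalls the multisoliton solution, and Section III distinguishes solitons from breathers. Section IV contains the classification of two-soliton collisions. Section V treats exact shape preservation, and Section VI concludes. The constructions behind statement (iv) are carried out in Appendices A and B.

\section{Gram form of the multisoliton solution}
Choose distinct wave numbers $k_r$ with positive real parts and nonzero vectors $\alpha_r\in\mathbb C^M$. Put $\eta_r=k_rt+\ii k_r^2z$ and
\begin{equation}
y_r=\begin{pmatrix}1\\ \alpha_re^{\eta_r}\end{pmatrix},\qquad
G_{rs}=\frac{y_r^\dagger y_s}{k_r^*+k_s},\qquad \Pi=YG^{-1}Y^\dagger ,
\label{gram}
\end{equation}
where $Y$ has columns $y_r$ and its rows are numbered $0,\dots,M$. Then $q_j=\Pi_{j0}$ is the standard multisoliton solution of Eq.~(\ref{e1}) given by the dressing method \cite{man,cz,yang}. For any nonzero vectors $y_r$ the matrix $G$ is positive definite, being the Gram matrix of the functions $y_re^{-k_rx}$ on $x>0$. The matrix $\Pi$ is unchanged when the $y_r$ are rescaled, and it depends smoothly on their directions.

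Let $K=\diag(k_r)$, $\one=(1,\dots,1)^T$, $(G_0)_{rs}=1/(k_r^*+k_s)$ and $d=G_0^{-1}\one$. From $K^\dagger G_0+G_0K=\one\one^\dagger$ we get $(G_0^{-1})_{rs}=d_rd_s^*/(k_r+k_s^*)$, so that every $d_r\ne0$. Inserting this inverse turns Eq.~(\ref{gram}) into the Gram determinant solution of Ref.~\cite{rsl}, whose seed coefficients are $d_r\alpha_r$. The solutions considered there are those with each $\alpha_r$ along a coordinate axis.

We shall need the known factorization of the dressing \cite{cz,yang} in the following form. For a subset $\mathcal A$ of the indices define
\begin{equation}
T_{\mathcal A}(k)=I-Y_{\mathcal A}G_{\mathcal A}^{-1}(K_{\mathcal A}^\dagger+k)^{-1}Y_{\mathcal A}^\dagger,\qquad
\tilde y_r=T_{\mathcal A}(k_r)y_r\quad(r\notin\mathcal A).
\label{T}
\end{equation}
Let $\tilde G$ be the Schur complement of the block $G_{\mathcal A}$ in $G$. Then, for vectors $y_r$ of any dimension,
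\begin{equation}
\tilde G_{rs}=\frac{\tilde y_r^\dagger\tilde y_s}{k_r^*+k_s},\qquad
\Pi=\Pi_{\mathcal A}+\tilde Y\tilde G^{-1}\tilde Y^\dagger .
\label{schur}
\end{equation}
To check this, let $G'$ be the upper off-diagonal block of $G$ and put $E=\binom{-G_{\mathcal A}^{-1}G'}{I}$. Then $YE=\tilde Y$ and $GE=\binom{0}{\tilde G}$. Multiplying $K^\dagger G+GK=Y^\dagger Y$ by $E^\dagger$ and $E$ gives the first identity. The second is the block inversion formula.

Suppose that each $y_s$, $s\in\mathcal A$, is parallel to a member of some orthonormal basis. Then $G_{\mathcal A}$ is block diagonal, and for each basis vector $e$
\begin{equation}
T_{\mathcal A}(k)\,e=\prod_{s\in\mathcal A:\ y_s\parallel e}\frac{k-k_s}{k+k_s^*}\;e .
\label{blaschke}
\end{equation}
Indeed the eigenvalue is a rational function which tends to $1$ at infinity, has at most simple poles at these $-k_s^*$, and vanishes at these $k_s$ because $T_{\mathcal A}(k_s)y_s=0$.

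\section{Nondegenerate solitons and breathers}
Take $m$ wave numbers $k_i=a_i+\ii b$ with distinct $a_i>0$ and a common $b$. The solution (\ref{gram}) is then a bound state moving with velocity $2b$. We write
\begin{equation}
x=t-2bz,\qquad \alpha_i=u_ie^{-a_i\tau_i},\qquad |u_i|=1,
\end{equation}
and call $a_i$, $u_i$ and $\tau_i$ the amplitudes, polarizations and positions.

\subsection{Nondegenerate fundamental soliton}
If the $u_i$ are orthonormal, $G$ is real and depends on $x$ alone. Hence
\begin{equation}
q=\sum_{i=1}^m u_i\,e^{\ii\,\mathrm{Im}\,\eta_i}\phi_i(x),\qquad
\phi_i''+2V\phi_i=a_i^2\phi_i,\qquad V=|q|^2=\sum_i\phi_i^2,
\label{sol}
\end{equation}
with real localized profiles $\phi_i$, and $\phi_i\sim d_ie^{a_i(x-\tau_i)}$ as $x\to-\infty$. We call this an \emph{$m$-mode soliton}. It is degenerate for $m=1$, and for $m=M=2$ it is the equal-velocity nondegenerate soliton of Ref.~\cite{rsl}. By Sturm's theorem the profile with the smallest $a_i$ has at least $m-1$ zeros, so its intensity has at least $m$ humps.

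Two solitons with the same amplitudes are said to have the \emph{same shape} if their total intensities $V$ are translates of each other. Suppose that the positions $\tau_i$ and $\tilde\tau_i$ give the same $V$. Then $\phi_i$ and $\tilde\phi_i$ solve the same linear equation and decay at $-\infty$, so $\tilde\phi_i=\lambda_i\phi_i$ with $\lambda_i=e^{a_i(\tau_i-\tilde\tau_i)}$. It follows that $\sum_i(\lambda_i^2-1)\phi_i^2=0$. The decay rates are distinct, and so every $\lambda_i=1$. Thus \emph{two solitons have the same shape if and only if $\tilde\tau_i-\tau_i$ is independent of $i$.} In that case each profile $\phi_i$ is reproduced as well.

\subsection{Breathing bound state}
Now let some pair of the $u_i$ be nonorthogonal. For large negative $x$, $|q|^2$ is a convergent power series in the quantities
\[
h_{ij}=\alpha_i^\dagger\alpha_j\,e^{(a_i+a_j)x+\ii(a_j^2-a_i^2)z},
\]
with linear part $\sum_{i,j} d_id_jh_{ij}$. Only terms containing some $h_{ij}$ with $i\neq j$ depend on $z$. Let $s$ be the least value of $a_i+a_j$ over the nonorthogonal pairs with $i\ne j$. The $z$-dependent terms of order $e^{sx}$ then come from the linear part alone. Their frequencies $s(a_j-a_i)$ are nonzero and distinct, so they cannot cancel. Hence \emph{the total intensity is stationary in the moving frame if and only if the $u_i$ are orthonormal.} Otherwise we call the bound state a \emph{breather}.

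\section{Collision of two solitons with arbitrary polarizations}
Let $S_1$ have wave numbers $k_i=a_i+\ii b_1$ $(i\le m)$, and let $S_2$ have wave numbers $l_j=c_j+\ii b_2$ $(j\le n)$, with $v=b_1-b_2>0$. Here the letter $l$ refers to the second soliton, and not to the second mode as in Ref.~\cite{rsl}. We denote the corresponding vectors in Eq.~(\ref{gram}) by $\alpha_i$ and $\gamma_j$.

\subsection{Asymptotic analysis}
Let $T_1$ and $T_2$ be the $M\times M$ matrices (\ref{T}) built from the data $(k_i,\alpha_i)$ and $(l_j,\gamma_j)$, and put
\[
B_1(k)=\prod_i\frac{k-k_i}{k+k_i^*},\qquad B_2(k)=\prod_j\frac{k-l_j}{k+l_j^*}.
\]
In the frame of $S_1$, the directions of the vectors $y$ belonging to $S_2$ tend to $(1,0)^T$ as $z\to-\infty$ and to $(0,\gamma_j)^T$ as $z\to+\infty$. Apply Eq.~(\ref{schur}) with $\mathcal A$ the indices of $S_2$. In both limits $\Pi_{\mathcal A}$ is block diagonal and does not contribute to $q$. The matrix $T_{\mathcal A}$ tends to $\diag(B_2,I)$ and $\diag(1,T_2)$, respectively. In the frame of $S_2$ the same argument holds with the two limits interchanged. So in each frame the solution approaches, locally uniformly, a bound state of Section III with the following vectors.

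\noindent\underline{(a) Before collision}: $z\to-\infty$
\begin{equation}
\alpha_i^-=\alpha_i/B_2(k_i),\qquad \gamma_j^-=T_1(l_j)\gamma_j .
\end{equation}
\underline{(b) After collision}: $z\to+\infty$
\begin{equation}
\alpha_i^+=T_2(k_i)\alpha_i,\qquad \gamma_j^+=\gamma_j/B_1(l_j).
\end{equation}

We take the incoming states to be solitons, $\alpha_i^-=u_ie^{-a_i\tau_i}$ and $\gamma_j^-=w_je^{-c_j\tau_j'}$, where $\{u_i\}$ and $\{w_j\}$ are two arbitrary orthonormal sets. By Eq.~(\ref{blaschke}) the matrix $T_1(l_j)$ is invertible, so any such pair can be prescribed. The outgoing vectors are
\begin{equation}
\alpha_i^+=B_2(k_i)e^{-a_i\tau_i}\tilde u_i,\qquad
\gamma_j^+=\frac{e^{-c_j\tau'_j}}{B_1(l_j)}\tilde w_j,\qquad
\tilde u_i=T_2(k_i)u_i,\qquad \tilde w_j=T_1(l_j)^{-1}w_j .
\label{out}
\end{equation}

\subsection{Shape preserving, shape changing and breather generating collisions}
From the incoming data we form the $m\times n$ matrix
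\begin{equation}
\Gamma_{ij}=\frac{2\sqrt{a_ic_j}}{l_j-k_i}\;u_i^\dagger w_j .
\label{Gamma}
\end{equation}
Consider the Gram matrix (\ref{gram}) of the $m+n$ vectors $\sqrt{2a_i}\,u_i$ and $\sqrt{2c_j}\,\tilde w_j$, with wave numbers $k_i$ and $l_j$. Its first diagonal block is $I$. By Eq.~(\ref{blaschke}), $u_i^\dagger\tilde w_j=u_i^\dagger w_j\,(l_j+k_i^*)/(l_j-k_i)$, so its off-diagonal block is $\Gamma$. By Eq.~(\ref{schur}), the Schur complement of the first block is the Gram matrix of the $\sqrt{2c_j}\,w_j$, which is $I$. The whole matrix is therefore
\[
\begin{pmatrix}I&\Gamma\\ \Gamma^\dagger&I+\Gamma^\dagger\Gamma\end{pmatrix}.
\]
The Schur complement of its second block is $I-\Gamma(I+\Gamma^\dagger\Gamma)^{-1}\Gamma^\dagger=(I+\Gamma\Gamma^\dagger)^{-1}$. By Eq.~(\ref{schur}) again, this is the Gram matrix of the $\sqrt{2a_i}\,\tilde u_i$. We obtain the collision law
\begin{equation}
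\tilde u_i^\dagger\tilde u_h=\frac{a_i+a_h}{2\sqrt{a_ia_h}}\big[(I+\Gamma\Gamma^\dagger)^{-1}\big]_{ih},\qquad
\tilde w_j^\dagger\tilde w_h=\frac{c_j+c_h}{2\sqrt{c_jc_h}}\big[I+\Gamma^\dagger\Gamma\big]_{jh}.
\label{law}
\end{equation}
The outgoing polarizations of $S_1$ are thus orthogonal exactly when $\Gamma\Gamma^\dagger$ is diagonal, and those of $S_2$ exactly when $\Gamma^\dagger\Gamma$ is. In these respective cases Eqs.~(\ref{out}) and (\ref{law}) give the new positions $\tau_i+\Delta_i$ and $\tau_j'-\Delta_j'$, where
\begin{subequations}\label{shift}
\begin{eqnarray}
\Delta_i&=&\frac1{a_i}\Big[\sum_jL_v(a_i,c_j)+\tfrac12\log\big(1+(\Gamma\Gamma^\dagger)_{ii}\big)\Big],\\
\Delta'_j&=&\frac1{c_j}\Big[\sum_iL_v(a_i,c_j)+\tfrac12\log\big(1+(\Gamma^\dagger\Gamma)_{jj}\big)\Big],\\
L_v(a,c)&=&\frac12\log\frac{(a+c)^2+v^2}{(a-c)^2+v^2}.
\end{eqnarray}
\end{subequations}
Together with Section III this gives the complete classification.
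\begin{quote}\itshape
If $\Gamma\Gamma^\dagger$ is not diagonal, $S_1$ emerges as a breather. If it is diagonal, $S_1$ emerges as a soliton, and its shape is preserved if and only if $\Delta_1=\dots=\Delta_m$. The same holds for $S_2$ with $\Gamma^\dagger\Gamma$ and $\Delta'_j$. The outcome does not depend on the incoming positions or phases.
\end{quote}

Mutually incoherent solitons have $\Gamma=0$ and always survive, in agreement with Refs.~\cite{aks,aka}. More generally, suppose that $\Gamma\Gamma^\dagger=\diag(\mu_i)$ and $\Gamma^\dagger\Gamma=\diag(\nu_j)$. Evaluating $\Gamma\Gamma^\dagger\Gamma$ in two ways gives $(\mu_i-\nu_j)\Gamma_{ij}=0$. So both solitons survive if and only if $\Gamma$, after reordering its rows and columns, is a direct sum of multiples of unitary matrices and a zero block.

\subsection{Solitons which occupy all the modes}
When $M\ge m+n$ every sufficiently small $\Gamma$ is realized by some polarizations, and the unitary blocks above can be arbitrary. When $m=M$ the situation is rigid. We call the solitons \emph{aligned} if each $w_j$ equals one of the $u_i$ up to a phase. Then $\Gamma$ has at most one nonzero entry in each row and column, and both solitons survive. We now prove the converse.

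Let $m=M$ and let $\Gamma\Gamma^\dagger$ be diagonal. The $M\times n$ matrix $X=(u_i^\dagger w_j)$ has orthonormal columns, so at least $n$ of its rows are nonzero. The corresponding rows of $\Gamma$ are nonzero and mutually orthogonal in $\mathbb C^n$, so there are exactly $n$ of them. Delete the other rows. Then $X$ is unitary and $\Gamma=\mu^{1/2}W$, with $W$ unitary and $\mu$ positive diagonal.

In this subsection put $A=\diag(a_i)$, $C=\diag(c_j)$, $\kappa_i=a_i+\ii v$ and $K=\diag(\kappa_i)$. Equation (\ref{Gamma}) reads $2X=A^{-1/2}(\Gamma C-K\Gamma)C^{-1/2}$. The identity $XX^\dagger=I$ becomes
\begin{equation}
P+KP^{-1}K^\dagger=D,\qquad P=WCW^\dagger,\qquad D=4A\mu^{-1}+2A .
\label{ric}
\end{equation}
Here $P$ is positive definite and $D$ is diagonal. Set $Z=P^{-1}K^\dagger$. Then $P=D-KZ$ and $PZ=K^\dagger$, so $KZ^2-DZ+K^\dagger=0$. The $i$th row of this equation is
\begin{equation}
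e_i^T\,p_i(Z)=0,\qquad p_i(\zeta)=\kappa_i\zeta^2-D_{ii}\zeta+\kappa_i^*,
\end{equation}
where $e_i$ is the $i$th coordinate vector.

Since $P_{ii}(P^{-1})_{ii}\ge1$, Eq.~(\ref{ric}) gives $D_{ii}\ge2|\kappa_i|$. The roots of $p_i$ are therefore $r/\kappa_i$, where $r$ runs over the roots of $r^2-D_{ii}r+|\kappa_i|^2$, and these are real and positive. Because $v\ne0$ and the $a_i$ are distinct, the $\kappa_i$ have distinct arguments. The polynomials $p_i$ are thus pairwise coprime.

It follows that the left kernels of the matrices $p_i(Z)$ are $n$ independent nonzero subspaces of $\mathbb C^n$, each invariant under $Z$. Each is then spanned by its $e_i^T$, so $Z$ is diagonal, and so is $P$. The columns of $W$ are eigenvectors of $P$ for the distinct eigenvalues $c_j$, and hence they are coordinate vectors up to phases. The same is then true of the columns of $X$. The case $n=M$ follows by applying the argument to $-\Gamma^\dagger$, which has the form (\ref{Gamma}) with the roles of $(a_i,u_i)$ and $(c_j,w_j)$ exchanged. We have proved the following.
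\begin{quote}\itshape
An $M$-mode soliton of the $M$-component system survives a collision with another soliton if and only if every polarization of that soliton is one of its own. Two $M$-mode solitons which are not aligned both become breathers, for all amplitudes and all relative velocities.
\end{quote}

\section{Exactly shape preserving collisions}
\subsection{Asymptotic analysis for $N$ aligned solitons}
In view of the last result we now consider $N$ aligned $M$-mode solitons. Soliton $p$ has wave numbers $k_i^p=a_i^p+\ii b_p$, with the $i$th one polarized along the $i$th axis, and the $b_p$ are distinct.

In the frame of soliton $p$, as $z\to-\infty$, the vectors $y$ of a soliton with smaller $b$ tend to the zeroth axis. Those of a soliton with larger $b$ tend to their own polarization axes. As $z\to+\infty$ the two limits are exchanged. Equations (\ref{schur}) and (\ref{blaschke}) then show that the $i$th position of soliton $p$ is shifted by
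\begin{equation}
\Delta_i^p=\sum_{r\ne p}\sgn(b_p-b_r)\Big[\ell_{b_p-b_r}(a_i^p,a_i^r)+\sum_{j=1}^M\ell_{b_p-b_r}(a_i^p,a_j^r)\Big],
\label{Nshift}
\end{equation}
where
\begin{equation}
\ell_v(a,c)=\frac{L_v(a,c)}{a}=\int_{-1}^1\frac{c+as}{(c+as)^2+v^2}\,ds .
\label{ell}
\end{equation}
This sum of coherent and incoherent pair shifts is known \cite{sa,rsl}. For $N=2$ it agrees with Eq.~(\ref{shift}), with $\Delta_i^1=\Delta_i$ and $\Delta_i^2=-\Delta_i'$. All the solitons keep their shapes if and only if
\begin{equation}
\Delta_1^p=\Delta_2^p=\dots=\Delta_M^p,\qquad p=1,\dots,N .
\label{SP}
\end{equation}

For $M=N=2$, condition (19) of Ref.~\cite{rsl} asks that the shifts vanish. This never happens, since $L_v>0$. Condition (\ref{SP}) asks instead that the changes $\Delta t_1$ and $\Delta t_2$ of the relative separations, also introduced in Ref.~\cite{rsl}, vanish. It remains to decide when Eq.~(\ref{SP}) can be solved.

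\subsection{Fast collisions of two solitons}
Let $N=2$, let $\rho$ be the largest of the amplitudes $a_i,c_i$, and rescale so that $v=1$. The derivative of $x/(1+x^2)$ is $g(x^2)$, where $g(u)=(1-u)/(1+u)^2$. We have $g(0)=1$ and $|g'(u)|\le3$ for $u\ge0$. Hence, for $0<a,c\le\rho$,
\begin{eqnarray*}
\partial_c\ell_1&=&\int_{-1}^1g\big((c+as)^2\big)\,ds\ \ge\ 2-6c^2-2a^2\ \ge\ 2-8\rho^2,\\
|\partial_a\ell_1|&=&\Big|\int_0^1s\big[g\big((c+as)^2\big)-g\big((c-as)^2\big)\big]ds\Big|\ \le\ 4ac\ \le\ 4\rho^2 .
\end{eqnarray*}
For two modes $i\ne h$, Eq.~(\ref{Nshift}) gives
\[
\Delta_i-\Delta_h=\ell_1(a_i,c_i)-\ell_1(a_h,c_h)+\sum_j\big[\ell_1(a_i,c_j)-\ell_1(a_h,c_j)\big],
\]
so that $|\Delta_i-\Delta_h|\ge(2-8\rho^2)|c_i-c_h|-4(M+1)\rho^2|a_i-a_h|$. We add the corresponding inequality for $S_2$ and restore $v$:
\begin{equation}
|\Delta_i-\Delta_h|+|\Delta'_i-\Delta'_h|\ \ge\ \frac2{v^2}\Big(1-\frac{(2M+6)\rho^2}{v^2}\Big)\big(|a_i-a_h|+|c_i-c_h|\big).
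\label{fast}
\end{equation}
Combining this with Section IV~C, we reach the following conclusion.
\begin{quote}\itshape
If $M\ge2$ and $v^2>(2M+6)\rho^2$, two $M$-mode solitons cannot both keep their shapes, whatever their polarizations, positions and phases.
\end{quote}

The examples in Figs.~5, 6(a,b), 7, 8(a,b) and 9 of Ref.~\cite{rsl} have $|v|\ge2$ and $\rho\le0.55$, and so they lie in this range. For Fig.~5(a,b) the right side of Eq.~(\ref{fast}) exceeds $0.008$, while the two residuals quoted there add up to $0.0102$ in absolute value. These residuals are small because the collision is fast. No small adjustment of the parameters can remove them while the solitons remain nondegenerate.

This obstruction is absent for three solitons. Take $(b_1,b_2,b_3)=(v,0,-v)$, $a^1=a^3=a$ and $a^2=c$. Then $\Delta^2_i=0$ and $\Delta_i^3=-\Delta_i^1$. As $v\to\infty$, the quantity $v^2\Delta_i^1/2$ tends, together with its derivatives, to $c_i+a_i/4+\sum_j(c_j+a_j/4)$. The limiting form of Eq.~(\ref{SP}) is solved by $c_i=\text{const}-a_i/4$ and has full rank in $c$. By the implicit function theorem, every given $M$-mode soliton takes part in an exactly shape preserving three-soliton collision at every sufficiently large $v$.

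\subsection{Existence for any number of modes and solitons}
The simplest exact two-soliton examples have $M=2$ and $c_i=a_i$. Then $\Delta_i'=\Delta_i$, and Eq.~(\ref{SP}) is the single equation
\begin{equation}
\frac{2L_v(a_1,a_1)+L_v(a_1,a_2)}{a_1}-\frac{2L_v(a_2,a_2)+L_v(a_1,a_2)}{a_2}=0 .
\label{twin}
\end{equation}
Let $a_1>a_2$. The left side tends to $-\infty$ as $v\to0$, and it behaves as $2(a_1-a_2)/v^2>0$ as $v\to\infty$. So \emph{every two-mode soliton collides with an aligned copy of itself without any change of shape at some relative velocity.} For $(a_1,a_2)=(2,1)$, Eq.~(\ref{twin}) becomes $v^4(v^2+16)^2(v^2+1)=(v^2+9)(v^2+4)^4$, that is,
\begin{equation}
v^8+6v^6-108v^4-320v^2-288=0 .
\end{equation}
This has exactly one positive root, and it satisfies $9<v^2<10$.

In general, Eq.~(\ref{SP}) consists of $(M-1)N$ analytic equations for the $(M+1)N$ parameters $a_i^p$, $b_p$. They do not hold identically for any ordering of the velocities. To see this, let all amplitudes except those of two solitons tend to zero, and use Eq.~(\ref{fast}). Shape preserving collisions therefore form a set of measure zero. In Appendices A and B we prove that this set is never empty.
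\begin{quote}\itshape
For every $M\ge2$ and $N\ge2$, the solutions of Eq.~(\ref{SP}) with distinct $b_p$, and with $M$ distinct positive amplitudes in each soliton, contain a real analytic manifold of dimension $2N$. For these wave numbers each of the $N$ solitons recovers its intensity profile exactly in every mode, up to a translation common to its modes. This holds for all choices of the $MN$ incoming positions and phases.
\end{quote}
For $N=2$ and odd $M$, the construction places the amplitudes of both solitons near a shifted copy of the points $\cos[(i-1)\pi/(M-1)]$. The differences $c_i-a_i$ alternate in sign. Their size is close to $\sqrt2\,v$ at the interior points and to $v/\sqrt2$ at the two ends.

\section{Conclusion}
We have classified the collisions of two nondegenerate solitons of the $M$-component Manakov system by means of the matrix (\ref{Gamma}). Solitons which occupy all the modes remain stationary only when their polarizations are aligned. Even then shape preservation is exceptional, and for two solitons it is excluded at high speed. It does occur exactly, for any number of modes and of solitons. Because the condition involves only the wave numbers, any information stored in the relative positions of the modes passes through such a collision unchanged.

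The general construction uses widely separated scales, and we have not described the whole solution set of Eq.~(\ref{SP}). We also do not claim that the constant $2M+6$ is optimal. Collisions of three or more solitons which are not aligned remain to be classified.

\appendix
\section{Shape preserving collision of two $M$-mode solitons}
We call a solution of a system of equations \emph{regular} if the differential of the system is surjective there. For Eq.~(\ref{SP}) the differential is taken with respect to the amplitudes. We use the following consequence of the implicit function theorem. If a family of systems converges in $C^1$ near a regular solution of the limiting system, then the systems close enough to the limit have regular solutions converging to it.

Let $n$ be the odd number with $M=n$ or $M=n+1$. We label the modes $1,\dots,n$, and add a mode $0$ when $M$ is even. For small $\epsilon>0$ put $v=\epsilon$ and
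\begin{eqnarray}
&&a_i=\frac1\epsilon+s_i-\frac{\epsilon\theta_i}2,\qquad c_i=\frac1\epsilon+s_i+\frac{\epsilon\theta_i}2\qquad(1\le i\le n),\nonumber\\
&&a_0=\epsilon^3\Lambda\xi,\qquad c_0=\epsilon^3\Lambda\xi',\qquad
\Lambda=(n-1)\log\frac2\epsilon+2\log\frac2{\epsilon^2}.
\label{ansatz}
\end{eqnarray}
For fixed $\epsilon$ this is an invertible affine change from the amplitudes to $(s,\theta)$, together with $(\xi,\xi')$ if $M$ is even. The estimates below hold, with first derivatives in these variables, uniformly on compact sets where the $s_i$ are distinct.

\subsection{The limiting equations}
For $i\ne j$ in $\{1,\dots,n\}$, expanding $L_\epsilon(a,c)=\log|a+c+\ii\epsilon|-\log|a-c+\ii\epsilon|$ gives
\begin{eqnarray*}
L_\epsilon(a_i,c_j)&=&\log\frac{2}{\epsilon|s_i-s_j|}+\frac\epsilon2\Big[s_i+s_j+\frac{\theta_i+\theta_j}{s_i-s_j}\Big]+O(\epsilon^2),\\
L_\epsilon(a_i,c_i)&=&\log\frac2{\epsilon^2}-\frac12\log(1+\theta_i^2)+O(\epsilon).
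\end{eqnarray*}
The terms $L_\epsilon(a_i,c_0)$ and $L_\epsilon(a_0,c_i)$ are $O(\epsilon^4\Lambda)$. Define
\begin{equation}
F_i=\log(1+\theta_i^2)+\sum_{j\ne i}\log|s_i-s_j|,\qquad
H_i=\sum_{j\ne i}\frac{\theta_i+\theta_j}{s_i-s_j},
\end{equation}
with sums over $1\le j\le n$. Then $a_i\Delta_i=\Lambda-F_i+O(\epsilon)$. In $a_i\Delta_i-c_i\Delta_i'$ the terms $L_\epsilon(a_i,c_i)$ cancel exactly, which leaves $\epsilon H_i+O(\epsilon^2)$. Since $1/a_i=\epsilon+O(\epsilon^2)$ and $c_i-a_i=\epsilon\theta_i$, we find
\begin{equation}
\frac{\Delta_i}{\epsilon}=\Lambda-F_i+O(\epsilon\Lambda),\qquad
\frac{\Delta_i-\Delta_i'}{\epsilon^2}=H_i+O(\epsilon\Lambda).
\end{equation}
For the additional mode, Eq.~(\ref{ell}) gives $\ell_\epsilon(a_0,c_0)=2\epsilon\Lambda\xi'+O(\epsilon^5\Lambda^3)$ and $\ell_\epsilon(a_0,c_j)=O(\epsilon)$, and similarly with the solitons exchanged. Hence
\begin{equation}
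\frac{\Delta_0-\Delta_1}{\epsilon\Lambda}=4\xi'-1+O(1/\Lambda),\qquad
\frac{\Delta'_0-\Delta'_1}{\epsilon\Lambda}=4\xi-1+O(1/\Lambda).
\end{equation}
After an invertible linear recombination, Eq.~(\ref{SP}) therefore converges in $C^1$, as $\epsilon\to0$, to
\begin{equation}
F_1=\dots=F_n,\qquad H_1=\dots=H_n,
\label{lim}
\end{equation}
supplemented for even $M$ by the decoupled equations $\xi=\xi'=1/4$. It suffices to find a regular solution of Eq.~(\ref{lim}). For $n=1$ there is nothing to solve, so let $n\ge3$.

\subsection{Solution by Chebyshev points}
Put $\Omega(x)=\prod_i(x-s_i)$. Any vector $\theta$ can be written uniquely as $\theta_i=Q(s_i)/\Omega'(s_i)$ with a polynomial $Q$ of degree less than $n$, namely $Q(x)=\Omega(x)\sum_j\theta_j/(x-s_j)$. Differentiating this expression at $s_i$ gives
\begin{equation}
H_i=Q'(s_i)/\Omega'(s_i).
\end{equation}
So the linear map $\mathsf H:\theta\mapsto H$ has a one-dimensional kernel, spanned by the vector $(1/\Omega'(s_i))$. By antisymmetry $\sum_iH_i=0$, and hence the range of $\mathsf H$ is the whole hyperplane with zero sum.

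Now choose $s_i=\cos[(i-1)\pi/(n-1)]$. Then $\Omega$ is proportional to $(x^2-1)\mathcal T'(x)$, where $\mathcal T$ is the Chebyshev polynomial of degree $n-1$. Chebyshev's equation gives
\[
[(x^2-1)\mathcal T']'=x\mathcal T'+(n-1)^2\mathcal T .
\]
The right side equals $(-1)^{i-1}(n-1)^2$ at the interior points, and $2(n-1)^2$ at both ends because $n$ is odd. We can thus fix a constant $\chi$ so that $\theta_i=\chi/\Omega'(s_i)$ takes the values
\begin{equation}
\theta_1=\theta_n=1/\sqrt2,\qquad \theta_i=(-1)^{i-1}\sqrt2\quad(1<i<n).
\end{equation}
Then $H=0$. Moreover $e^{F_i}=(1+\theta_i^2)|\Omega'(s_i)|=|\chi|\,(|\theta_i|+1/|\theta_i|)=3|\chi|/\sqrt2$ for every $i$. This solves Eq.~(\ref{lim}).

\subsection{Regularity}
Variations of $\theta$ produce every variation of $H$ modulo $\one$. It remains to produce every variation of $F$ modulo $\one$ while keeping $H=0$. To do so, vary $s$ and keep $\theta_i=\chi/\Omega'(s_i)$. Then
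\[
dF_i=\frac{1-\theta_i^2}{1+\theta_i^2}\,d\log|\Omega'(s_i)|
=\frac{\sigma_i}3\sum_{j\ne i}\frac{ds_i-ds_j}{s_i-s_j}
=\frac{\sigma_i}3\,(\mathsf H^Tds)_i ,
\]
where $\sigma_i=1$ at the two ends and $\sigma_i=-1$ in the interior. The range of $\mathsf H^T$ is the orthogonal complement of $\ker\mathsf H=\mathbb R\theta$. So $dF$ fills the hyperplane orthogonal to the vector $(\sigma_i\theta_i)$. Since $\sum_i\theta_i=0$,
\[
\sum_i\sigma_i\theta_i=2(\theta_1+\theta_n)=2\sqrt2\ne0 .
\]
This hyperplane does not contain $\one$, and the solution is regular.

Consequently Eq.~(\ref{SP}) with $N=2$ has a regular solution for every small $\epsilon$. By Eq.~(\ref{ansatz}), the amplitudes of each soliton are positive and distinct, and so are the $M$ sums $a_i+c_i$.

\section{Shape preserving collision of $N$ solitons}
We proceed by induction on $N$. Suppose that Eq.~(\ref{SP}) has a regular solution for $N$ solitons in which the $M$ sums $\sum_pa_i^p$ are distinct. Appendix A provides one for $N=2$. Add a soliton with $b_{N+1}=R$ and $a_i^{N+1}=Rx_i$. As $R\to\infty$,
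\[
L_{R-b}(Rx,a)=\frac{2ax}{R(1+x^2)}+O(R^{-2}),
\]
together with the first derivatives in $a$ and $x$. The shifts of the first $N$ solitons therefore change by $O(1/R)$ in $C^1$, while
\begin{equation}
\frac{R^2}2\Delta_i^{N+1}\longrightarrow\frac{\omega_i}{1+x_i^2},\qquad
\omega_i=\sum_{p=1}^N\Big(a_i^p+\sum_ja_j^p\Big).
\end{equation}

The $\omega_i$ are distinct. Choose $\lambda>1/\min_i\omega_i$ and put $x_i=\sqrt{\lambda\omega_i-1}$. These numbers are positive and distinct, and together with the given solution they solve the limiting system. Its differential is block triangular. One diagonal block is surjective by hypothesis. The other is surjective because $\partial_{x_i}[\omega_i/(1+x_i^2)]\ne0$.

Hence there is a regular solution for $N+1$ solitons when $R$ is large. Its sums $\sum_pa_i^p=Rx_i+o(R)$ are again distinct, which completes the induction. Near a regular solution, the solution set of Eq.~(\ref{SP}) is a real analytic manifold of dimension $(M+1)N-(M-1)N=2N$. This proves the statement of Section V~C.

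\end{document}
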